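# Functorial transfer and its image for all forms of general spin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asgari and Shahidi transferred globally generic cuspidal representations of split GSpin groups to GL(2n). We transfer every automorphic representation of every inner form of every quasi-split GSpin group over a number field. The transfer of a discrete representation is a sum of essentially self-dual Speh representations. Under a parity condition at the complex places, which is empty over totally real fields, we determine the image exactly and prove the CAP conjecture for these groups, up to outer automorphism in the even case. The main new step is a quadratic base change that makes the central character a square.

## 1. Introduction

### 1.1 Setting

Let F be a number field with adele ring 𝔸. A *type* is a pair t = (m, α), where m ≥ 0 and α is a Hecke character with α² = 1. We require α = 1 if m is odd or zero, and α ≠ 1 if m = 2. The *rank* of t is n = ⌊m/2⌋ and its *sign* is ε = (−1)^m.

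Let G_t be the quasi-split group GSpin_m of discriminant α. For n = 0 it is GL₁. Its L-group is

$$ {}^LG_t=\{(g,w)\in\mathcal G\times W_F:\ \det g=\alpha(w)\,\mathrm{sim}(g)^n\}, $$

where 𝒢 = GSp_{2n}(ℂ) for odd m and 𝒢 = GO_{2n}(ℂ) for even m. Put std(g,w) = g. The inner forms of the G_t include GSpin(V) for every quadratic space V of dimension at least 3, as well as the quaternionic forms.

Let Z₀ ≅ GL₁ be the central subgroup dual to sim, and let ν be the spinor norm. For an automorphic representation π, let χ be its central character restricted to Z₀(𝔸). Twisting π by μ∘ν multiplies its Satake parameters by those of μ and replaces χ by χμ². We may and do assume that χ is trivial on ℝ_{>0} ⊂ 𝔸^×.

An automorphic representation Π of GL_{2n}(𝔸) is a *transfer* of π if:

- at every finite place where the group and π are unramified, Π is unramified with Satake parameter std(c(π_v));
- at every archimedean place, the infinitesimal characters correspond under std.

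A cuspidal representation τ of a general linear group is *χ-self-dual* if τ ≅ τ^∨⊗χ. Then exactly one of L^S(s,τ,Sym²⊗χ⁻¹) and L^S(s,τ,∧²⊗χ⁻¹) has a pole at s = 1. We put sgn τ = +1 or −1 accordingly. Write

$$\tau[d]=\tau|\cdot|^{(d-1)/2}\boxplus\cdots\boxplus\tau|\cdot|^{(1-d)/2},\qquad \operatorname{sgn}\tau[d]=(-1)^{d-1}\operatorname{sgn}\tau .$$

### 1.2 Previous results

Asgari and Shahidi constructed the transfer of globally generic cuspidal representations of split groups [AS06], and later of quasi-split groups [AS14]. The image of this generic transfer is known by [AS14] and the descent of Hundley and Sayag [HS].

Cai, Friedberg and Kaplan [CFK] removed genericity for split groups. As they point out, their method gives no information about the image.

When χ is a square, the problem reduces to special orthogonal groups. Arthur [Ar13] treated the quasi-split ones, and Shin [Shin] obtained the weak transfer for all forms. For general χ, Gee and Taïbi [GT] proved the full classification for GSpin₅.

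For non-square χ in arbitrary rank, I know of no earlier transfer of all non-generic representations of non-split groups, and of no description of the non-generic image. For example, Yan's recent results on the Gan–Gross–Prasad conjecture [Yan] assume that the transfer of π is also the transfer of a generic cuspidal representation.

### 1.3 New results

Some statements use the following condition.

**(H)** χ_v(−1) = 1 at every complex place v.

It holds if F is totally real, if χ has finite order, or if π is discrete and cohomological (see §8).

Throughout, G is any inner form of G* = G_t, with t = (m, α) and m ≥ 2.

**Theorem 1.** Let π be an irreducible representation in the discrete spectrum of G.

(a) π has a unique transfer of the form

$$\Pi=\ell_1\tau_1[d_1]\boxplus\cdots\boxplus\ell_k\tau_k[d_k],$$

where the ℓ_i ≥ 1 are multiplicities, the pairs (τ_i, d_i) are distinct, and every τ_i is unitary, cuspidal and χ-self-dual. Its central character is χⁿα.

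(b) If (H) holds, then ℓ_i is even whenever sgn τ_i[d_i] ≠ ε.

(c) If π is cuspidal, then ℓ_i = 1 whenever d_i = max_j d_j.

**Theorem 2.** Every automorphic representation π of G(𝔸) has a transfer. If (H) holds, the isobaric representation Π nearly equivalent to it satisfies:

1. Π ≅ Π^∨⊗χ and ω_Π = χⁿα;
2. every χ-self-dual cuspidal summand of Π of sign −ε has even multiplicity.

Conversely, every isobaric Π on GL_{2n} satisfying 1 and 2 is nearly equivalent to a transfer of an automorphic representation of G*(𝔸) with character χ on Z₀(𝔸).

**Corollary 3.** Assume (H).

(a) Every automorphic π has the same Satake parameters at almost all places as a representation of G*(𝔸) induced from a globally generic cuspidal representation of a Levi subgroup M. For even m, Satake parameters are taken up to the outer automorphism.

(b) Suppose π is discrete and one of its unramified components is tempered, or more generally that all d_i = 1. Then π is cuspidal, Π is a sum of distinct cuspidal representations of sign ε, and one can take M = G* in (a).

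(c) Suppose π is discrete with regular infinitesimal character at some archimedean place. If m is odd or χ is not a square, then all ℓ_i = 1 and all τ_i[d_i] have sign ε. Thus Π is a discrete Arthur parameter for G.

Part (a) is the GSpin analogue of the CAP conjecture of Jiang and Soudry [JiS]. Part (b) verifies Yan's assumption for tempered π, under (H).

**Scope.** The proofs use the stable twisted trace formula and Arthur's classification. The last missing ingredients of these are proved in the preprints [HD] and [AGIKMS], on which we therefore rely. We do not prove a multiplicity formula, nor that all ℓ_i = 1 in general, nor Theorem 1(b) without (H). At archimedean places we match infinitesimal characters, as in the definition of weak transfer in [CFK] and [Shin]. In the cases they cover, [AS06], [AS14] and [CFK] also produce a transfer with the matching archimedean L-parameters.

**Method.** Theorem 1(a) adapts the argument of [Ar13, §§3.4–3.5], as simplified in [Shin]. Lemma 6 below is the GSpin version of [Ar13, Prop. 3.5.1]. For Theorem 1(b) we pass to a quadratic extension over which χ becomes a square. There Arthur's theorem applies, by the reduction used in [GT]. Theorem 1(c) uses poles of intertwining operators, in the spirit of [Mœ].

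## 2. Results used

Every Levi subgroup of G is an inner form of ∏_j GL_{r_j} × G_{t₀}, where t₀ = (m − 2Σr_j, α) is a type. On its L-group,

$$\mathrm{std}=\bigoplus_j\bigl(\mathrm{std}_j\oplus \mathrm{std}_j^\vee\otimes\mathrm{sim}\bigr)\oplus\mathrm{std}_0. \tag{1}$$

See [GT, §2.2].

### 2.1 General linear groups

We use the following standard facts.

- An isobaric representation and its cuspidal summands are determined by almost all Satake parameters [JS].
- The discrete representations are the τ[d] [MW89].
- For unitary cuspidal τ and τ′, the product L^S(s,τ×τ′^∨) converges absolutely for Re s > 1. It has no zero at s = 1. It has a pole there, which is simple, exactly when τ ≅ τ′ [JS], [Sh81].
- The unitarily twisted partial symmetric and exterior square L-functions have no zero at s = 1 [Sh97]. They converge absolutely in a neighbourhood of Re s ≥ 2, by the bounds of [LRS].
- Let E/F be quadratic, with character η and involution σ. The base change τ_E is cuspidal unless τ ≅ τ⊗η, in which case τ_E = ρ ⊞ ρ^σ with ρ ≇ ρ^σ. Moreover τ_E ≅ τ′_E only if τ′ is τ or τ⊗η [AC].
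- A discrete representation ρ of an inner form of GL_r corresponds to a discrete representation JL(ρ) of GL_r, with the same components at split places and the same infinitesimal characters. If τ is cuspidal and D is a central division algebra, then for some e dividing deg D we have τ[e] = JL(ρ) with ρ cuspidal on some GL_k(D) [BR, §18].

For any reductive group, the automorphic representations are exactly the constituents of representations induced from cuspidal ones [La].

### 2.2 Orthogonal groups and descent

**(SO)** [Ar13, Thms. 1.5.2 and 1.5.3]. Consider a quasi-split SO_m over a number field, other than split SO₂. Each discrete representation has, at almost all places, the Satake parameters of a sum ⊞τ_i[d_i] in which every τ_i is self-dual and every τ_i[d_i] has sign (−1)^m.

**(D)** Let Π₀ be a sum of distinct χ-self-dual cuspidal representations of sign ε, of total degree 2n₀ and central character χ^{n₀}α. Then Π₀ is, at almost all places, the transfer of a globally generic cuspidal representation with character χ of the quasi-split group of rank n₀, sign ε and discriminant α.

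For n₀ ≥ 2, (D) is [HS] if χ is not a square, and [GRS] after twisting if it is. For n₀ = 1 it follows from GSpin₃ = GL₂ and automorphic induction. For n₀ = 0 it is trivial.

### 2.3 The trace formula

Let X be a connected reductive group 𝐆, or a twisted space 𝐆⋊θ. Let S be a finite set of places, containing the archimedean ones, outside which X is unramified. A *system* c consists of an infinitesimal character and a Satake parameter at each v ∉ S.

For a test function f on X(F_S), let I^X_c(f) be the c-part of the discrete part of the trace formula, with the unit function outside S. It is a sum of terms indexed by:

- a Levi subgroup M;
- a Weyl element w of X that normalises M and is *regular*, meaning that it has no nonzero fixed vector on 𝔞_M/𝔞_𝐆;
- a discrete representation of M that is fixed by w and whose system maps to c.

As usual, these representations are trivial on the real central vector subgroup of M. If X is a group, the terms with M = X add up to

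$$R^X_c(f)=\sum_{c(\pi)=c}m_{\rm disc}(\pi)\operatorname{tr}\pi_S(f).$$

**(TF)** There are stable distributions S^H_{c′} and positive constants ι(X,H) such that

$$I^X_c(f)=\sum_H\iota(X,H)\sum_{c'\mapsto c}S^H_{c'}(f^H). \tag{2}$$

Here H runs over the elliptic endoscopic data unramified outside S, and f^H is the transfer of f. If X is a quasi-split group, then ι(X,X) = 1 and (2) defines S^X_c inductively. If the group ℋ of a datum is not identified with an L-group, then S^H is taken on an auxiliary central extension of H, with a prescribed character on the kernel. The same inductive definition applies there.

This is [MW16, X.8.1], whose remaining hypothesis is proved in [HD]. Compare [GT, §3] and [Shin, §2.4]. The set S may be as small as stated because the spherical fundamental lemma holds in all residue characteristics [Ha], [LMW]. Where K-groups are needed, we take f to vanish on the other components.

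### 2.4 Local harmonic analysis

Over a local field, let I(X) be the space of test functions modulo those with vanishing orbital integrals. Let SI denote its stable version. We use the following facts over F_S.

**(L1)** There is a grading I(X) = ⊕_M I_cusp(M)^{W(M)} by classes of Levi subspaces. The component f_M of f is characterised by tr Ind_M(τ)(f) = τ(f_M) for all elliptic characters τ of M, including their non-unitary unramified twists. For quasi-split groups the grading passes to SI.

**(L2)** Transfer respects this grading: if a Levi subgroup L of H is an elliptic datum for M, then (f^H)_L = (f_M)^L. The map

$$I_{\rm cusp}(M)\to\bigoplus_L SI_{\rm cusp}(L)^{\operatorname{Aut}(L)},$$

where L runs over the elliptic data of M, is bijective.

See [Ar96] and [MW16, I.4, IV.2–3, XI]. We use (L2) only for twisted general linear groups.

Now let H be a connected group. Arthur's basis of elliptic characters of a Levi subgroup L contains the essentially square-integrable representations δ of L. Let ‖δ‖ be the length of the real exponent of δ, for a Weyl-invariant Euclidean norm. Every irreducible π is a Langlands quotient of some Ind_L δ_π. At archimedean places, "cuspidal support" will mean infinitesimal character.

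**(L3)** Expand tr π in induced elliptic characters. All terms have the cuspidal support of π. The coefficient of δ_π is positive. Every essentially square-integrable δ that occurs and is not conjugate to δ_π has ‖δ‖ < ‖δ_π‖.

Indeed, tr π is its standard character plus a combination of standard characters with shorter exponent [BW, IV.4.13, XI.2.13]. Fourier inversion on the R-group [Ar93] then expands the standard character. The identity element contributes δ_π with positive coefficient. The other elements contribute elliptic characters that are not square-integrable.

## 3. Endoscopic data and the inductive step

For types t₁, …, t_k of positive rank, put

$$G(t_1,\dots,t_k)=\Bigl(\prod_j G_{t_j}\Bigr)\Big/\Bigl\{(z_j)\in Z_0^k:\prod_j z_j=1\Bigr\}.$$

Its L-group is the fibre product of the ^LG_{t_j} over sim and W_F. A system for it is therefore a tuple of systems with a common similitude.

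We need two twisted spaces. The first is

$$X_n=(GL_{2n}\times GL_1)\rtimes\theta,\qquad \theta(g,x)=(J\,{}^tg^{-1}J^{-1},\,x\det g),$$

with J chosen so that θ preserves the standard pinning. The second is Y = Res_{E/F}(G*_E)⋊σ, for a quadratic extension E/F. Systems for Y are systems for G* over E. A subscript E denotes base change.

**Lemma 4.**

(a) The elliptic endoscopic groups of G(t₁,…,t_k) arise by splitting some of the t_j into two types of the same sign, with ranks adding up to n_j and discriminants multiplying to α_j. The L-embeddings are the block-diagonal ones.

(b) The elliptic endoscopic groups of X_n are the G_t of rank n, and the G(t₁,t₂) with t₁, t₂ of opposite signs and n₁ + n₂ = n. The L-embeddings are (⊕std, sim).

(c) Let n ≥ 2. One elliptic datum of Y is G*, with the map c ↦ c_E. Every other one has an auxiliary group G_{t₁} × G_{t₂}, with t₁, t₂ of sign ε and of positive ranks adding up to n. If (c₁,c₂) ↦ 𝐜, then

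$$\mathrm{std}\,\mathbf c=(\mathrm{std}\,c_1)_E\oplus(\mathrm{std}\,c_2)_E,\qquad \mathrm{sim}\,\mathbf c=(\mathrm{sim}\,c_1)_E=(\mathrm{sim}\,c_2)_E .$$

*Proof.* (a) Let (H,ℋ,s) be a datum. The centre Z of the dual group is an extension, via sim, of ℂ^× by ∏Z_j. Here Z_j = μ₂, except that for m_j = 2 it is dual to a norm-one torus. The scalars are Galois-fixed and surject onto ℂ^×. Hence ker¹(F,Z) = ∏ker¹(F,Z_j) = 1.

After multiplying s by a central element, we may thus assume that s commutes with ℋ and that sim(s) = 1.

Suppose a component of s has an eigenvalue λ ≠ ±1. The cocharacter acting by z^{±1} on the λ^{±1}-eigenspaces then commutes with ℋ, which contradicts ellipticity. So s² = 1.

The eigenspaces of the components of s have even dimension. The group ℋ is determined by the characters det/sim^{dim/2} of W_F on these eigenspaces. Ellipticity excludes an orthogonal plane with trivial character. This is the stated list.

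(b) The centre of the dual group is a torus with trivial Galois action, so ℋ commutes with sθ̂. We have θ̂(g,x) = (xJ ᵗg⁻¹J⁻¹, x). Thus the centraliser of sθ̂ is the similitude group of a nondegenerate bilinear form B.

As in (a), ellipticity forces the semisimple operator B ᵗB⁻¹ to have eigenvalues ±1. So B is the sum of a symmetric form and an alternating form, both of even dimension. Conclude as in (a).

(c) The dual group is Ĝ × Ĝ. The factors are exchanged by θ̂ and by the elements of W_F outside W_E. Let e(w) = 0 for w ∈ W_E and e(w) = 1 otherwise.

By Shapiro's lemma, ker¹ of the centre is trivial. So we may assume that ℋ commutes with the semisimple element of the datum. After scaling and conjugation, that element is (s,1)θ̂, with sim(s) = 1, and with s = 1 if s is central. Direct multiplication shows that its centraliser consists of the elements

$$h=(s^{e(w)}y,\ y)\rtimes w\qquad\text{such that } y\rtimes w\in{}^LG^*\text{ commutes with }s .$$

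Put p(h) = y⋊w. Then

$$p(hh')=s^{e(w)e(w')}p(h)p(h'). \tag{3}$$

If s = 1, we obtain the base change datum. Otherwise p(ℋ) and s form an ordinary elliptic datum of G*, with the same Galois action on Ĥ. By (a), s² = 1 and H = G(t₁,t₂).

Let p_±(h) be the blocks of std p(h) on the ±1-eigenspaces of s. By (3), the map

$$h\longmapsto\bigl(p_+(h),\ \sqrt{-1}^{\,e(w)}\,p_-(h),\ w\bigr)$$

is an L-embedding of ℋ into ^L(G_{t₁} × G_{t₂}). This is the required auxiliary datum, and its character on the kernel is η. Over W_E we have e = 0, which gives the two formulas. ∎

Let 𝒜(χ) be the set of sums ⊞ℓ_iτ_i[d_i] as in Theorem 1(a). Let 𝒜^ε(χ) be the subset on which ℓ_i is even whenever sgn τ_i[d_i] ≠ ε.

Call a system c for a group of sign ε **good** if (std c, sim c) is the system of a pair (Π,χ), unramified outside S, with Π ∈ 𝒜(χ). Call it **very good** if in addition either Π ∈ 𝒜^ε(χ) or χ fails (H). The existence assertion of Theorem 1(a) says that systems of discrete representations are good. Theorem 1(b) says that they are very good.

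**Lemma 5.** Let P be one of these two properties. Assume that P holds for the discrete representations of all inner forms of all types of rank less than n.

(i) Let H be G(t₁,…,t_k) or G_{t₁} × G_{t₂}, with all t_j of rank less than n. If S^H_c ≠ 0, then every component of c has P.

(ii) Let G have rank n, and suppose that c fails P. Then R^G_c(f) = S^{G*}_c(f^{G*}). In particular S^{G*}_c = R^{G*}_c, and R^G_c ≠ 0 implies R^{G*}_c ≠ 0.

*Proof.* First consider a Levi subgroup of an inner form of some G_t. Let ⊗_jρ_j ⊗ π₀ be a discrete representation of it, fixed by a regular w, with π₀ of rank less than n.

The element w acts on the linear blocks as a signed permutation with no nonzero fixed vector. So for each j, some power of w exchanges the summands std_j and std_j^∨⊗sim of (1). Hence JL(ρ_j) ≅ JL(ρ_j)^∨⊗χ. The induced system therefore corresponds to

$$\boxplus_j\,2\,\mathrm{JL}(\rho_j)\ \boxplus\ \Pi_0,$$

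where Π₀ is the transfer of π₀. This system has P.

(i) Apply (2) and Lemma 4(a) repeatedly. We find that c is the image of a system c′ with I^{H′}_{c′} ≠ 0, where H′ is obtained from H by repeated splitting.

The group H′ is a quotient of a product of groups G_{t′} by a split central torus. Discrete representations of Levi subgroups pull back to this product, and the Weyl groups are unchanged. By the first part of the proof, all components of c′ have P. Finally, P is preserved by sums of systems with the same sign and similitude.

(ii) By the first part, the terms of I^G_c with M ≠ G vanish. By (i), the terms of (2) with H ≠ G* vanish. ∎

## 4. Two non-cancellation lemmas

Call a distribution Θ = Σ m(π) tr π on H(F_S) *positive* if:

- the π are irreducible and unitary, and m(π) ≥ 0;
- for each compact open subgroup at the finite places of S, only finitely many π with m(π) > 0 have nonzero fixed vectors.

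By Harish-Chandra's finiteness theorem, a sum of distributions R^H_c over distinct systems with finitely many infinitesimal characters is positive.

**Lemma 6.** Let n ≥ 2. Let 𝒮 be either {G_{(2n,α)}} with α ≠ 1, or {G_{(2n+1,1)}, G_{(2n,1)}}. For each H ∈ 𝒮, let Θ^H be stable and positive. If Σ_H Θ^H(f^H) = 0 for all f on X_n(F_S), then every Θ^H is zero.

*Proof.* If H is even, its outer automorphism comes from a reflection in O_{2n}(ℂ) that commutes with sθ̂ and with the standard image of W_F. So f^H is invariant under this automorphism at each place of S. After averaging, we may assume the same of Θ^H.

By (L1), write

$$\Theta^H(\varphi)=\sum_L\Theta^H_L(\varphi_L),$$

where Θ^H_L is a stable, locally finite sum of elliptic characters of L. Let a_H(δ) be the coefficient of an essentially square-integrable δ in it.

At each place L = ∏GL_{r_j} × G_{t₀}. This is an elliptic datum for the Levi subspace M of X_n with blocks (r₁,…,r_k, 2n₀, r_k,…,r₁). The groups W(M) and Aut(L) act by signed permutations of the blocks and by the outer automorphism of G_{t₀}. The distribution Θ^H_L is invariant under these.

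Call L *linear* if n₀ = 0 at every place of S. If L is not linear, the pair (M,L) arises from only one H ∈ 𝒮, because the sign of t₀ at a place with n₀ > 0 determines H.

By (L1) and (L2), we can choose f with the single component f_M, such that f_M transfers to any prescribed invariant element of SI_cusp(L) and to zero on all other elliptic data of M. The hypothesis then gives

$$\Theta^H_L=0\quad(L\text{ not linear}),\qquad \sum_{H\in\mathcal S}b_H\,\Theta^H_L=0\quad(L\text{ linear}). \tag{4}$$

Here b_H > 0 counts the classes of Levi subgroups of H that give (M,L).

No relative sign enters the second relation. When |𝒮| = 2, both groups contain the Siegel Levi subgroup GL_n × GL₁, and it defines the same global datum for the corresponding Levi subspace of X_n. The transfer factors in (2) are canonical and compatible with passage to Levi subspaces, so the two factors agree there.

Suppose some Θ^H is nonzero. Fix a cuspidal support that occurs in it. Among the finitely many π in Θ^H with this support, choose one for which δ = δ_π has maximal norm. By (L3), a_H(δ) > 0. By (4), δ lives on a linear Levi subgroup, so it can be induced to each group in 𝒮.

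Now consider all pairs (H′,π′) such that π′ occurs in Θ^{H′} and has the cuspidal support of Ind^{H′}δ, up to outer automorphisms. There are finitely many. Choose one for which δ′ = δ_{π′} has maximal norm, using the same norm for both groups. Again a_{H′}(δ′) > 0, so δ′ lives on a linear Levi subgroup.

The cuspidal supports of δ and δ′ in GL_n × GL₁ differ by signed permutations. So their inductions to any H″ ∈ 𝒮 have the same support, up to outer automorphisms. Maximality and (L3) give a_{H″}(δ′) ≥ 0 for every H″. This contradicts the second relation in (4). ∎

**Lemma 7.** Let Θ be a nonzero, stable, positive distribution on G*(F_S). Then Θ(f^{G*}) ≠ 0 for some f on Y(F_S).

*Proof.* Here f ↦ f^{G*} is stable base change, and its transfer factor is constant. The centraliser of σ ∈ Y is G*, and the norm of xσ is x² for x ∈ G*. By descent at σ, every function at a finite place that is supported close enough to 1 is a transfer [Lab, Prop. 3.1.7].

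At the finite places of S, take as transfer the characteristic function of a small compact open subgroup that fixes a nonzero vector in some representation occurring in Θ. What remains is a stable, nonzero, finite sum Θ_∞ of unitary characters of G*(F_∞), with positive coefficients.

It is given by a locally integrable function that is analytic on the regular set. This function does not vanish identically near 1, because Θ_∞(φ∗φ*) > 0 when φ is close to the Dirac measure. So Θ_∞(exp Z) ≠ 0 for some small Z with exp Z strongly regular.

By the Weyl integration formula, the distribution f ↦ Θ_∞(f^{G*}) is given by the function y ↦ Θ_∞(Norm y), up to a nowhere vanishing factor. This function is nonzero near exp(Z/2)σ. So the distribution is nonzero. By density it is also nonzero on K-finite functions. ∎

## 5. Proof of Theorem 1(a)

We prove by induction on n that discrete systems are good. In ranks 0 and 1 they are even very good:

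- In rank 0, Π is empty.
- If m = 3, then G is an inner form of GL₂. So Π is either a cuspidal τ with ω_τ = χ, or μ[2] with μ² = χ. Both have sign −1.
- If m = 2, then π is a Hecke character of the quadratic field attached to α, restricting to χ. Take for Π its automorphic induction. Either Π is cuspidal and χ-self-dual with ω_Π = χα ≠ χ, or Π = μ ⊞ μα with μ² = χ. All signs are +1.

Let n ≥ 2. Let S consist of the archimedean places and the places where G or π ramifies. Suppose that the system c of π is not good. By Lemma 5(ii), R^{G*}_c ≠ 0. We apply (2) to X_n and 𝐜 = (std c, sim c).

*The left side vanishes.* A nonzero term would come from a discrete representation ⊗ρ_j ⊗ χ fixed by a regular element wθ, where w is a permutation of the blocks. Modulo the centre, wθ acts on 𝔞_M as −w. So regularity forces every cycle of w to have odd length. Invariance means ρ_{w(j)} ≅ ρ_j^∨⊗χ. Going around an odd cycle gives ρ_j ≅ ρ_j^∨⊗χ. Thus ⊞ρ_j ∈ 𝒜(χ), and c would be good.

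*The groups G(t₁,t₂) do not contribute.* Otherwise, by Lemma 5(i), 𝐜 would be a sum of two good systems with the same similitude.

*The remaining groups are the G_t of rank n.* The system 𝐜 determines the discriminant through det/simⁿ. So the contributing groups lie in one set 𝒮 as in Lemma 6. No system c′ mapping to 𝐜 is good, so S^H_{c′} = R^H_{c′} by Lemma 5(ii). Therefore

$$\sum_{H\in\mathcal S}\iota(X_n,H)\sum_{c'\mapsto\mathbf c}R^H_{c'}(f^H)=0\qquad\text{for all }f.$$

Each inner sum is stable and positive. Lemma 6 gives R^{G*}_c = 0, a contradiction.

Uniqueness follows from [JS]. The formula for the central character follows from the Satake parameters. ∎

## 6. Proof of Theorem 1(b)

**Lemma 8.** If (H) holds, then χ_E = χ∘N_{E/F} is the square of a Hecke character for infinitely many quadratic extensions E/F.

*Proof.* An element of E^× that is a square at every place is a square. So the 2-torsion of the idele class group of E is the image of ∏_u{±1}. By Pontryagin duality, χ_E is a square if χ_{E,u}(−1) = 1 for all places u of E.

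For u above v we have χ_{E,u}(−1) = χ_v(−1)^{[E_u:F_v]}. The set of v with χ_v(−1) = −1 is finite and contains no complex place. By weak approximation, infinitely many E are non-split at all these places. ∎

Let ℬ^ε be the set of sums ⊞ℓ_jρ_j[d_j] over E, with ρ_j unitary cuspidal and the pairs (ρ_j,d_j) distinct, such that ℓ_j is even whenever ρ_j is χ_E-self-dual and sgn ρ_j[d_j] ≠ ε. This set is closed under ⊞.

**Lemma 9.** Let τ be cuspidal and χ′-self-dual, with χ′_E = χ_E. Every χ_E-self-dual cuspidal summand of τ_E has the same sign as τ. Consequently base change maps 𝒜^ε(χ′) into ℬ^ε.

*Proof.* Choose r ∈ {Sym², ∧²} so that L^S(s,τ,r⊗χ′⁻¹) has a pole at 1. We have

$$L^S(s,\tau_E,r\otimes\chi_E^{-1})=L^S(s,\tau,r\otimes\chi'^{-1})\,L^S(s,\tau,r\otimes\chi'^{-1}\eta).$$

The last factor has no zero at 1, so the left side has a pole. This settles the case where τ_E is cuspidal.

Otherwise τ_E = ρ ⊞ ρ^σ. If one summand is χ_E-self-dual, both are, and the left side equals

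$$L^S(s,\rho,r\otimes\chi_E^{-1})^2\,L^S(s,\rho^\sigma\times\rho^\vee).$$

The last factor is regular at 1. So ρ and ρ^σ have the sign of τ. ∎

We now prove by induction on n that discrete systems are very good. Ranks 0 and 1 were treated in §5. Let n ≥ 2, assume (H), and suppose that the transfer Π = ⊞ℓ_iτ_i[d_i] of π is not in 𝒜^ε(χ).

*Choice of E.* Only finitely many quadratic characters η satisfy τ_i⊗η ≅ τ_j for some i and j, because any such η is unramified wherever Π is. Choose E as in Lemma 8, avoiding these characters, and write χ_E = μ².

The τ_{i,E} are then cuspidal, and distinct τ_i remain distinct. By Lemma 9 their signs are unchanged. Hence

$$\Pi_E\notin\mathcal B^\varepsilon. \tag{5}$$

Enlarge S so that E/F is unramified outside it, and let c be the system of π. By Lemma 5(ii), R^{G*}_c ≠ 0. We apply (2) to Y and 𝐜 = c_E.

*The left side vanishes.* A nonzero term would come from a discrete representation ⊗ρ_j ⊗ π₀ of a Levi subgroup of G*_E, where π₀ has character μ² on Z₀.

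The twist π₀⊗(μ⁻¹∘ν) is trivial on Z₀. By Hilbert 90 it is a discrete representation of a quasi-split special orthogonal group over E. By (SO), π₀ has at almost all places the Satake parameters of a sum Π₀ of χ_E-self-dual representations ρ[d] of sign ε. By (1),

$$\Pi_E=\boxplus_j\bigl(\rho_j\boxplus\rho_j^\vee\otimes\chi_E\bigr)\boxplus\Pi_0\in\mathcal B^\varepsilon .$$

This contradicts (5).

*The data other than G\* do not contribute.* Suppose (c₁,c₂) ↦ 𝐜 contributes. By Lemma 5(i), each c_j is very good, say with pair (Π_j,χ_j).

By Lemma 4(c), χ_{j,E} = χ_E. So χ_j is χ or χη, and it satisfies (H). Hence Π_j ∈ 𝒜^ε(χ_j). Lemmas 4(c) and 9 give Π_E = Π_{1,E} ⊞ Π_{2,E} ∈ ℬ^ε, contrary to (5).

*The datum G\*.* By the same argument, no system c′ of G* with c′_E = 𝐜 is very good. So S^{G*}_{c′} = R^{G*}_{c′} for all such c′. Formula (2) becomes

$$\sum_{c'_E=\mathbf c}R^{G^*}_{c'}(f^{G^*})=0\qquad\text{for all }f .$$

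This sum is stable and positive, and its term c′ = c is nonzero. This contradicts Lemma 7. ∎

## 7. Proof of Theorem 1(c)

Let π be cuspidal. Suppose d = d₁ is maximal, and put τ = τ₁.

The group G is the special Clifford group of a quadratic space over D = F, or of a skew-hermitian space over a quaternion division algebra D. By §2.1 there are e ∈ {1,2} and a unitary cuspidal ρ on some GL_k(D) with JL(ρ) = τ[e]. Adding a hyperbolic space gives a group G₊ with maximal Levi subgroup GL_k(D) × G.

Let M(s) be the global intertwining operator on the representation of G₊(𝔸) induced from ρ|Nrd|^s ⊗ π. Its poles in Re s > 0 are simple [MW95, IV.1.11, IV.3.11].

For S large, the Gindikin–Karpelevich formula shows that M(s) acts on vectors spherical outside S as r₁(s)r₂(s)⊗_{v∈S}M_v(s), where

$$r_1(s)=\frac{L^S(s,\tau[e]\times\Pi^\vee)}{L^S(s+1,\tau[e]\times\Pi^\vee)},\qquad r_2(s)=\frac{L^S(2s,\tau[e],r\otimes\chi^{-1})}{L^S(2s+1,\tau[e],r\otimes\chi^{-1})}.$$

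Here r = Sym² for odd m and r = ∧² for even m; see [AS06, §3].

A local operator M_v(s) is never the zero operator, as one sees on sections supported in the open cell. So r₁r₂ has at most a simple pole at s₀ = (d+e)/2.

The factor r₂ is a ratio of twisted symmetric and exterior square L-functions of τ. At s₀ their arguments are at least 2s₀ − (e−1) = d+1 ≥ 2. So r₂ is regular and nonzero at s₀.

The factor r₁ telescopes. With a running over (1−e)/2, …, (e−1)/2,

$$r_1(s)=\prod_i\prod_a\left(\frac{L^S\bigl(s+a-\frac{d_i-1}2,\ \tau\times\tau_i^\vee\bigr)}{L^S\bigl(s+a+\frac{d_i+1}2,\ \tau\times\tau_i^\vee\bigr)}\right)^{\ell_i}.$$

At s₀ all arguments in the denominator exceed 1. Those in the numerator are at least 1 + (d−d_i)/2. They equal 1 exactly when d_i = d and a = (1−e)/2.

So no factor vanishes, and only i = 1 gives a pole. That pole has order ℓ₁. Hence ℓ₁ = 1. ∎

## 8. The image and its consequences

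**Proof of Theorem 2.** The representation π is a constituent of a representation induced from a cuspidal ⊗ρ_j ⊗ π₀. These data are unramified wherever G and π are.

Let Π₀ be the transfer of π₀ given by Theorem 1. Induce to GL_{2n} from Π₀, the JL(ρ_j), and the JL(ρ_j)^∨⊗χ. Choose a constituent that is unramified wherever G and π are. It is automorphic by [La], and it is a transfer of π by (1).

The associated isobaric representation is

$$\Pi=\boxplus_j\bigl(\mathrm{JL}(\rho_j)\boxplus \mathrm{JL}(\rho_j)^\vee\otimes\chi\bigr)\boxplus\Pi_0 .$$

Condition 1 is clear. For condition 2, let τ be χ-self-dual and cuspidal of sign −ε. It occurs an even number of times in each bracket. Being unitary, it occurs in a summand τ_i[d_i] of Π₀ only if τ_i = τ and d_i is odd. Then sgn τ_i[d_i] = −ε, so ℓ_i is even by Theorem 1(b).

Conversely, let Π satisfy 1 and 2. Pair off its cuspidal summands to write

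$$\Pi=\boxplus_j(\rho_j\boxplus\rho_j^\vee\otimes\chi)\boxplus\Pi_0,$$

where the ρ_j are cuspidal and Π₀ is the sum of the distinct χ-self-dual summands of odd multiplicity. These summands all have sign ε, and ω_{Π₀} = χ^{n₀}α.

By (D), Π₀ comes from a globally generic cuspidal π₀. Then ⊗ρ_j ⊗ π₀ is a globally generic cuspidal representation of a Levi subgroup of G*. Any constituent of its induction has a transfer nearly equivalent to Π. ∎

**Proof of Corollary 3.**

(a) Apply the converse construction above to the isobaric Π attached to π. A semisimple class in GSp_{2n}(ℂ) or GO_{2n}(ℂ) is determined by its image under (std, sim). So the Satake parameters agree as stated.

(b) If some d_i > 1, every Satake parameter of Π has an eigenvalue of absolute value different from 1. So one tempered unramified component forces all d_i = 1.

Assume that all d_i = 1. If π were not cuspidal, the square-integrability criterion [MW95, I.4.11] would give a non-unitary ρ_j in its cuspidal support. Then Π would have a non-unitary cuspidal summand, which is impossible. So π is cuspidal.

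Theorem 1(c) now gives ℓ_i = 1 for all i. Theorem 1(b) gives sgn τ_i = ε. Apply (D).

(c) At a regular infinitesimal character, the eigenvalues of std are distinct, except that for even m a single eigenvalue may occur twice. So ℓ_i ≥ 2 forces m to be even and τ_i[d_i] to be a character of GL₁. Then χ = τ_i², which is excluded. Hence all ℓ_i = 1, and Theorem 1(b) gives the signs. ∎

**Remark on (H).** Let π be discrete, and suppose that a twist of π by a real power of |ν| has the infinitesimal character of an algebraic representation. Let (λ,λ′) be this infinitesimal character at a complex place v. Unitarity up to twist gives λ + wλ′ ∈ ℝν ∩ X*(T) = ℤν for some Weyl element w. Since ν restricts to the square on Z₀, the twisted central character is z^a z̄^b with integers a, b and a + b even. Hence χ_v(−1) = 1. So (H) holds for cohomological discrete representations over every number field.

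## References

[AC] J. Arthur, L. Clozel, *Simple algebras, base change, and the advanced theory of the trace formula*, Ann. of Math. Studies 120, 1989.

[AGIKMS] H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. Mínguez, S. W. Shin, *Local intertwining relations and co-tempered A-packets of classical groups*, arXiv:2410.13504.

[Ar93] J. Arthur, *On elliptic tempered characters*, Acta Math. 171 (1993).

[Ar96] J. Arthur, *On local character relations*, Selecta Math. 2 (1996).

[Ar13] J. Arthur, *The endoscopic classification of representations*, AMS Colloq. Publ. 61, 2013.

[AS06] M. Asgari, F. Shahidi, *Generic transfer for general spin groups*, Duke Math. J. 132 (2006).

[AS14] M. Asgari, F. Shahidi, *Image of functoriality for general spin groups*, Manuscripta Math. 144 (2014).

[BR] A. I. Badulescu, D. Renard, *Unitary dual of GL(n) at archimedean places and global Jacquet–Langlands correspondence*, Compositio Math. 146 (2010).

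[BW] A. Borel, N. Wallach, *Continuous cohomology, discrete subgroups, and representations of reductive groups*, 2nd ed., AMS, 2000.

[CFK] Y. Cai, S. Friedberg, E. Kaplan, *Doubling constructions: global functoriality for non-generic cuspidal representations*, Invent. Math. (2024); arXiv:1802.02637.

[GRS] D. Ginzburg, S. Rallis, D. Soudry, *The descent map from automorphic representations of GL(n) to classical groups*, World Scientific, 2011.

[GT] T. Gee, O. Taïbi, *Arthur's multiplicity formula for GSp₄ and restriction to Sp₄*, J. Éc. polytech. Math. 6 (2019).

[Ha] T. Hales, *On the fundamental lemma for standard endoscopy: reduction to unit elements*, Canad. J. Math. 47 (1995).

[HD] C. Halleck-Dubé, *The weighted fundamental lemma for non-split groups*, arXiv:2611.26750.

[HS] J. Hundley, E. Sayag, *Descent construction for GSpin groups*, Mem. AMS 243 (2016).

[JS] H. Jacquet, J. Shalika, *On Euler products and the classification of automorphic representations I, II*, Amer. J. Math. 103 (1981).

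[JiS] D. Jiang, D. Soudry, *On the genericity of cuspidal automorphic forms of SO(2n+1), II*, Compositio Math. 143 (2007).

[Lab] J.-P. Labesse, *Cohomologie, stabilisation et changement de base*, Astérisque 257 (1999).

[La] R. Langlands, *On the notion of an automorphic representation*, Proc. Sympos. Pure Math. 33.1 (1979).

[LMW] B. Lemaire, C. Mœglin, J.-L. Waldspurger, *Le lemme fondamental pour l'endoscopie tordue: réductions*, Ann. Sci. ÉNS 51 (2018).

[LRS] W. Luo, Z. Rudnick, P. Sarnak, *On the generalized Ramanujan conjecture for GL(n)*, Proc. Sympos. Pure Math. 66.2 (1999).

[Mœ] C. Mœglin, *Formes automorphes de carré intégrable non cuspidales*, Manuscripta Math. 127 (2008).

[MW89] C. Mœglin, J.-L. Waldspurger, *Le spectre résiduel de GL(n)*, Ann. Sci. ÉNS 22 (1989).

[MW95] C. Mœglin, J.-L. Waldspurger, *Spectral decomposition and Eisenstein series*, Cambridge, 1995.

[MW16] C. Mœglin, J.-L. Waldspurger, *Stabilisation de la formule des traces tordue*, Progr. Math. 316–317, 2016.

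[Sh81] F. Shahidi, *On certain L-functions*, Amer. J. Math. 103 (1981).

[Sh97] F. Shahidi, *On non-vanishing of twisted symmetric and exterior square L-functions for GL(n)*, Pacific J. Math. 181 (1997).

[Shin] S. W. Shin, *Weak transfer from classical groups to general linear groups*, Essential Number Theory 3 (2024).

[Yan] P. Yan, *Twisted automorphic descent to odd GSpin groups and applications*, arXiv:2607.25127.
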